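\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathcal R}
\newcommand{\E}{\mathbb E}
\newcommand{\tE}{\widetilde{\mathbb E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\underline{\delta}}
\newcommand{\ue}{\underline{\varepsilon}}
\newcommand{\chiu}{\chi_{\mathrm{up}}}
\newcommand{\chil}{\chi_{\mathrm{lo}}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\osc}{osc}

\title{Tight Analysis of Shuffling Beyond the Privacy Blanket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
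\maketitle

\begin{abstract}
Shuffling amplifies the privacy of a local randomizer, but the worst case over all datasets is hard to evaluate.
Takagi and Liew confined the resulting privacy curve to a band whose edges are governed by two constants, the lower and upper shuffle indices.
The indices usually differ, and for the Gaussian mechanism their ratio is unbounded in the dimension.
We show that the true curve lies at the edge given by the upper index.
At $\delta=\alpha/n$ this needs only a third moment, and no lower moment suffices.
For the Gaussian mechanism we determine the asymptotic privacy curve in every dimension and for every $\delta=o(n^{-1/2})$.
We then compare, at finite $n$, the worst case with the case in which all other users hold the same input.
Under pure local differential privacy the two values of $\eps$ differ by $O(1/n)$, uniformly in $\delta$.
For an arbitrary randomizer, the two privacy profiles agree up to universal constants for all $n$ and $\eps$.
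A counterexample shows that neither loss in $\eps$ can be removed.
\end{abstract}

\section{Introduction}

In the shuffle model of differential privacy (DP), each of $n$ users applies a local randomizer $\R$, and the messages are released in random order.
The release is much more private than a single message~\cite{EFMRTT,BBGN,FMT}.
To calibrate or compare randomizers, one needs to know by how much for the particular $\R$ at hand.
The obstacle is that DP takes a supremum over the inputs of the other $n-1$ users, and for general inputs the output is a mixture of $n!$ product measures.

\paragraph{The two shuffle indices.}
The standard upper bound keeps only the part of each message that does not depend on the input, called the privacy blanket~\cite{BBGN}.
The standard lower bound gives all other users the same input~\cite{Su}; we call such a background \emph{homogeneous}.
Takagi and Liew~\cite{TL} evaluated both bounds asymptotically.
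Their main theorem places the privacy parameter at $\delta\approx\alpha/n$ between $\hat\eps_n(\alpha,\chiu)$ and $\hat\eps_n(\alpha,\chil)$, where
\begin{equation}\label{eq:TL}
\hat\eps_n(\alpha,\chi)=\log\left(1+\sqrt{\frac{2}{\chi^2n}\,\mathsf W\Bigl(\frac{\sqrt n}{2\alpha\chi\sqrt{2\pi}}\Bigr)}\right)\sim\frac1\chi\sqrt{\frac{\log n}{n}}
\end{equation}
and $\mathsf W$ is the Lambert function.
The index $\chil$ comes from the blanket, and $\chiu\ge\chil$ comes from homogeneous backgrounds.
They agree only under a special structural condition, which fails for binary randomized response and for the Laplace and Gaussian mechanisms.
For the Gaussian mechanism in $\mathbb R^d$, $\chil$ is exponentially small in $\sqrt d$, and closing the gap is posed as an open problem in~\cite{TL}.

\paragraph{Our goal and approach.}
We aim to show that the homogeneous lower bound is the right answer, over as wide a range as possible.
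Our proofs use no blanket.
Since the output is symmetric, the difference between the target user's two laws can be placed in the position of any other user.
The error of this exchange is a product of two first-order differences, so it is of second order.
Averaging over positions leaves a sum of independent variables, each of variance at most $\chiu^{-2}$.

\subsection*{Related Work and Our Contributions}

The clone reduction~\cite{FMT} is order-optimal for the worst $\eps_0$-local DP randomizer, but not for each given one.
Su et al.~\cite{Su} showed that the blanket is the best bound of this decomposition type.
Girgis et al.~\cite{Girgis} reduce R\'enyi DP to homogeneous datasets, at the price of keeping only about $e^{-\eps_0}n$ users.

Shvets~\cite{Shvets} found the sharp constant for binary inputs, a fixed finite output alphabet, $\eps=O(n^{-1/2})$, and datasets whose proportion of ones stays away from $0$ and $1$.
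He proved that this constant is convex in the proportion, and points out that his result is not a worst-case guarantee.
His work on growing alphabets~\cite{Shvets2} concerns the homogeneous (canonical) pair.
Han and Niles-Weed~\cite{HNW} bound the distance between neighboring permutation mixtures on general spaces, without the sharp constant.
Our Lemma~\ref{lem:exchange} is an exact form of their idea of comparing two such mixtures with the average of all leave-one-out mixtures.
In a sequel to~\cite{TL}, Takagi and Liew~\cite{TL2} note that a conjecture of Chua et al.~\cite{Chua} would give the sharp asymptotic bound for the shuffled Gaussian mechanism under zero-out adjacency. They leave that bound open.

\paragraph{Our contributions.}
\begin{itemize}
\item We replace the band of~\cite{TL} by an asymptotic equality with constant $\chiu$, under a moment condition with the optimal exponent (Theorem~\ref{thm:main}, Corollary~\ref{cor:band}).
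\item We determine the privacy curve of the shuffled Gaussian mechanism, uniformly in the dimension and for arbitrarily small $\delta$ (Theorem~\ref{thm:gauss}). We also prove the bound left open in~\cite{TL2}.
\item We show that homogeneous backgrounds are nearly worst at every $n$ and $\eps$. The loss is an additive $O(1/n)$ under pure local DP (Theorem~\ref{thm:pure}), and a universal constant factor with no assumption (Theorem~\ref{thm:universal}).
\item We show that they are not exactly worst, and that both kinds of loss are necessary (Proposition~\ref{prop:counter}).
\end{itemize}

\section{Preliminaries}

\paragraph{Notations}
Let $Z$ be standard normal, with density $\varphi$ and CDF $\Phi$, and put
\[
\psi(z)=\E(Z-z)_+=\varphi(z)-z(1-\Phi(z)).
\]
Then $\psi(z)\sim\varphi(z)/z^2$ as $z\to\infty$.
For a finite signed measure $\nu$, let $\|\nu\|_+$ be the mass of its positive part.
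A ratio of measures denotes a density.
Juxtaposition $\mu_1\cdots\mu_n$ denotes the product measure averaged over all permutations of the coordinates.
This product is commutative, associative and multilinear, it satisfies $|\mu\nu|\le|\mu||\nu|$, and total masses multiply.

\subsection{Differential Privacy (DP)}

A local randomizer is a family $(\R_x)_{x\in\mathcal X}$ of probability measures on a measurable space.
The shuffled output on the dataset $x_{1:n}$ has law $\R_{x_1}\cdots\R_{x_n}$.
Let $\simeq$ be a symmetric adjacency relation on $\mathcal X$.
By default all pairs are adjacent (\emph{replacement}), as in~\cite{TL}.

\begin{definition}[Privacy profiles]
For $\eps\ge0$, the privacy profile and the homogeneous profile are
\begin{align*}
\delta_n(\eps)&=\sup_{a\simeq b}\ \sup_{x_2,\dots,x_n}\bigl\|(\R_a-e^\eps\R_b)\R_{x_2}\cdots\R_{x_n}\bigr\|_+,\\
\ud_n(\eps)&=\sup_{a\simeq b}\ \sup_{x}\bigl\|(\R_a-e^\eps\R_b)\R_x^{n-1}\bigr\|_+ .
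\end{align*}
We write $\eps_n(\delta)=\inf\{\eps\ge0:\delta_n(\eps)\le\delta\}$, and define $\ue_n(\delta)$ from $\ud_n$ in the same way.
\end{definition}

The shuffled mechanism is $(\eps,\delta)$-DP exactly when $\delta_n(\eps)\le\delta$. Clearly $\ud_n\le\delta_n\le\delta_1$.

We assume that the measures $\R_x$ are mutually absolutely continuous, except in Theorem~\ref{thm:universal}.
The \emph{privacy amplification random variable}~\cite{BBGN,TL} is
\[
l_\eps^{a,b,x}=\frac{\R_a-e^\eps\R_b}{\R_x}(Y),\qquad Y\sim\R_x .
\]
It has mean $1-e^\eps$.

For a neighboring pair of datasets we put $x_1=b$ and write
\[
Q=\R_{x_1}\cdots\R_{x_n},\qquad P=\R_aQ_{-1},
\]
where $Q_{-i}$ omits the $i$th factor.
Let $Y_i\sim\R_{x_i}$ be independent, and let $\mathcal S$ be their shuffle.
Integrating a test function of $\mathcal S$ shows that, for a signed measure $g\ll\R_{x_i}$,
\begin{equation}\label{eq:cond}
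\frac{gQ_{-i}}{Q}(\mathcal S)=\E\Bigl[\frac{g}{\R_{x_i}}(Y_i)\Bigm|\mathcal S\Bigr].
\end{equation}
The density of $g\R_x^{n-1}$ with respect to $\R_x^n$ is the average of $g/\R_x$ over the coordinates. Hence, as in~\cite{Su},
\begin{equation}\label{eq:hom}
\ud_n(\eps)=\sup_{a\simeq b,\ x}\E\Bigl(\frac1n\sum_{i=1}^nl_\eps^{a,b,x}(Y_i)\Bigr)_+,\qquad Y_i\stackrel{\mathrm{i.i.d.}}{\sim}\R_x .
\end{equation}

\subsection{Local Randomizers with Bounded Moments}

The upper shuffle index of~\cite{TL} is $\chiu=1/\sigma$, where $\sigma^2=\sup_{a\simeq b,\,x}\mathrm{Var}(l_0^{a,b,x})$.

\begin{assumption}\label{ass}
For given $p>2$ and $K<\infty$, we have $0<\sigma<\infty$ and $\E|l_0^{a,b,x}|^p\le K\sigma^p$ for all $a,b,x\in\mathcal X$.
We denote this class of randomizers by $\mathfrak R_p(K)$.
\end{assumption}

The main theorem of~\cite{TL} requires moments of all orders, which its proof uses uniformly over the inputs.
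It also requires a positive blanket mass and either boundedness or an absolutely continuous component. We need neither.

\section{Analysis of Shuffling via Exchange of Users}

We first reduce an arbitrary neighboring pair to a sum of independent variables.
We then state the main result and apply it to the Gaussian mechanism.

\subsection{Reduction to Independent Sums}

Let $W_i=(\R_a/\R_{x_i})(Y_i)$, $A=\frac1n\sum_i(W_i-1)$ and $U=\E[A\mid\mathcal S]$.
Define $W_i'$, $A'$ and $U'$ by interchanging $a$ and $b$, so that the shuffled output for them has law $P$.

\begin{lemma}[Exchange identity]\label{lem:exchange}
We have $P-Q=\frac{n}{n+1}(UQ-U'P)$. Consequently, for $u\ge0$ and $0\le v<1$,
\begin{equation}\label{eq:crude}
\Bigl\|P-\frac{1+u}{1-v}\,Q\Bigr\|_+\le\frac{\E(A-u)_++\E(-A'-v)_+}{1-v}.
\end{equation}
\end{lemma}

\begin{proof}
The measure $N=\sum_{i\ge2}\R_aQ_{-i}$ is symmetric in $a$ and $b$.
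By~\eqref{eq:cond}, $n(1+U)Q=P+N$ and $n(1+U')P=Q+N$. Subtracting gives the identity.
It implies $P-Q\le uQ+vP+(U-u)_+Q+(-U'-v)_+P$, and Jensen's inequality gives~\eqref{eq:crude}.
\end{proof}

With $u=v$, this bound loses a factor of two in $\eps$.
To remove the loss, we apply the identity only to an error term. Define
\[
h_m(u)=\sup\E\Bigl(\Bigl|\frac1m\sum_{i=1}^ml_0^{a_i,b_i,x_i}\Bigr|-u\Bigr)_+ ,
\]
where the summands are independent and the supremum is over all choices of the triples, adjacent or not.

\begin{lemma}[Second-order reduction]\label{lem:reduction}
Let $n\ge2$, $m=\lfloor n/2\rfloor$ and $0\le u\le\frac12$. Then
\[
\|P-e^\eps Q\|_+\le\E\Bigl(\frac1n\sum_{i=1}^nl_0^{a,b,x_i}(Y_i)-(e^\eps-1)+16u^2\Bigr)_++32u\,h_m(u)+16h_m(u)^2 .
\]
\end{lemma}

\begin{proof}
Let $P',Q'$ be outputs of $m$ users that differ in one input.
By Lemma~\ref{lem:exchange}, $|P'-Q'|$ is at most $u(P'+Q')$ plus a positive measure of mass at most $2h_m(u)$.
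Since $P'+Q'\le2Q'+|P'-Q'|$, we get
\begin{equation}\label{eq:first}
|P'-Q'|\le4uQ'+\nu,\qquad\nu\ge0,\quad\|\nu\|_+\le4h_m(u).
\end{equation}
Multiplying by one more factor $\R_x$ gives the same bound for $m+1$ users.

Put $\Delta=\R_a-\R_b$ and fix $i\ge2$.
Split the users into groups $G\ni1$ and $G'\ni i$, of sizes $m$ and $n-m$. Then
\[
\Delta Q_{-1}-\Delta Q_{-i}=\Bigl(\Delta\prod_{j\in G\setminus\{1\}}\R_{x_j}\Bigr)\Bigl((\R_{x_i}-\R_{x_1})\prod_{j\in G'\setminus\{i\}}\R_{x_j}\Bigr).
\]
Apply~\eqref{eq:first} to each factor, with $Q'$ the output of the corresponding group.
The product is at most $16u^2Q$ plus a positive measure of mass at most $32uh_m(u)+16h_m(u)^2$.
This also holds trivially for $i=1$.
Average over $i$, use $P-e^\eps Q=\Delta Q_{-1}-(e^\eps-1)Q$, and apply~\eqref{eq:cond} and Jensen's inequality.
\end{proof}

\subsection{Main Result}

\begin{theorem}[Exact privacy profile]\label{thm:main}
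Fix $p>2$, $K<\infty$ and $\alpha>0$. For any adjacency relation, as $n\to\infty$,
\[
\delta_n(\eps)\sim\ud_n(\eps)\sim\frac{\psi(\chiu\,\eps\sqrt n)}{\chiu\sqrt n},
\]
uniformly over $\R\in\mathfrak R_p(K)$ and over all $\eps\ge0$ with $\psi(\chiu\,\eps\sqrt n)\ge\alpha n^{1-p/2}$.
\end{theorem}

See Appendix~\ref{app:main} for the proof.
For a fixed randomizer with bounded moments of all orders, the theorem covers every $\eps=O(\sqrt{\log n/n})$, including $\eps=0$.
If also $\eps\sqrt n\to\infty$, the right side is asymptotic to $\varphi(\chiu\eps\sqrt n)/(\chiu^3\eps^2n^{3/2})$, which is the lower bound of~\cite{TL}.

\begin{corollary}[The band closes]\label{cor:band}
Fix $\R\in\mathfrak R_3(K)$ and $\alpha>0$. Then
\[
\delta_n\bigl(\hat\eps_n(\alpha,\chiu)\bigr)=\frac\alpha n(1+o(1)),\qquad
\eps_n(\alpha/n)=\hat\eps_n(\alpha,\chiu)\bigl(1+o(1/\log n)\bigr).
\]
For every $2<p<3$, both statements fail for some fixed randomizer in a class $\mathfrak R_p(K)$.
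\end{corollary}

\subsection{The Gaussian Mechanism}

Let $\R_x=\mathcal N(x,\sigma_0^2I_d)$ on the ball $\{\|x\|_2\le r\}\subset\mathbb R^d$, and fix $\theta=2r/\sigma_0>0$.
Under \emph{zero-out} adjacency, one of the two adjacent inputs is $0$.

\begin{proposition}\label{prop:index}
In every dimension, $\chiu^{-2}=e^{\theta^2}-1$ under replacement, and $\chiu^{-2}=e^{\theta^2}-2e^{\theta^2/2}+e^{\theta^2/4}$ under zero-out adjacency.
In both cases $\R\in\mathfrak R_p(K)$ for every $p>2$, with $K$ depending only on $p$ and $\theta$.
\end{proposition}

The proof is in Appendix~\ref{app:index}.
Theorem~\ref{thm:main} therefore holds uniformly in $d$, so the dependence on dimension found in~\cite{TL} comes from the blanket bound alone.
The zero-out index is the constant called $\chi_{\mathrm{chua}}$ in~\cite[Section~4.3]{TL2}. The bound left open there thus holds, with asymptotic equality.

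For very small $\delta$ the normal approximation fails, because a single outlying message can reveal the target's input.
The next theorem covers both regimes. In it, $\eps_1(\delta)$ is the privacy curve of one unshuffled message.

\begin{theorem}[Gaussian privacy curve]\label{thm:gauss}
Use replacement adjacency. Let $d$ and $\delta>0$ depend on $n$ in any way such that $L=\log\frac1{\delta\sqrt n}\to\infty$. Then
\[
\eps_n(\delta)\sim\ue_n(\delta)\sim\log(1+t_n),\qquad
t_n=\max\left\{\sqrt{\frac{2(e^{\theta^2}-1)L}{n}},\ \frac{e^{\eps_1(\delta)}}{n}\right\}.
\]
\end{theorem}

See Appendix~\ref{app:gauss} for the proof.

\section{Analysis at Finite $n$ via Homogeneous Backgrounds}

The results above raise the question of whether $\delta_n=\ud_n$ for every randomizer, $n$ and $\eps$.
The answer is no, but two slightly weaker statements hold over the whole range.

\subsection{Pure Local DP}

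\begin{theorem}\label{thm:pure}
For every $\eps_0$ there is $C=C(\eps_0)$ with the following property.
Suppose that $\R_x\le e^{\eps_0}\R_{x'}$ for all $x,x'$.
Then, for any adjacency relation, all $n\ge1$ and all $\eps\ge0$,
\[
\delta_n(\eps+C/n)\le\ud_n(\eps).
\]
Hence $\ue_n(\delta)\le\eps_n(\delta)\le\ue_n(\delta)+C/n$ for every $\delta\in[0,1]$.
\end{theorem}

The constant does not depend on the input or output space, and $\delta$ may be exponentially small.
In that regime the shift $16u^2$ in Lemma~\ref{lem:reduction} is too large.
The proof, in Appendix~\ref{app:pure}, replaces it by a pointwise $O(1/n)$ estimate for ratios of permanents.

\subsection{Arbitrary Local Randomizers}

\begin{theorem}\label{thm:universal}
For every local randomizer under replacement adjacency, all $n\ge1$ and all $\eps\ge0$,
\[
\delta_n(400\,\eps)\le5000\,\ud_n(\eps).
\]
\end{theorem}

See Appendix~\ref{app:universal} for the proof.
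No moments, blanket or common support are assumed.
Thus the one-dimensional i.i.d.\ sums in~\eqref{eq:hom} determine the privacy profile of every shuffled randomizer up to universal constants, which we have not optimized.

\subsection{Tightness}

\begin{proposition}\label{prop:counter}
For every $M$ there are $\eps_0,\tau_0>0$ such that, for all large $n$, some $\eps_0$-local DP randomizer with four inputs and three outputs satisfies
\[
\delta_n(1.0005\,\tau_0/n)>M\,\ud_n(\tau_0/n).
\]
\end{proposition}

The construction is in Appendix~\ref{app:counter}.
It shows that $C/n$ in Theorem~\ref{thm:pure} cannot in general be replaced by $o(1/n)$.
It also shows that the factor $400$ in Theorem~\ref{thm:universal} cannot be brought arbitrarily close to $1$, however much the other constant is increased.

\section{Limitation and Conclusion}

The upper shuffle index is the exact constant of privacy amplification by shuffling in the regime studied in~\cite{TL}.
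Outside that regime, homogeneous backgrounds remain nearly worst.

Our finite-$n$ constants are large or not explicit, so Theorems~\ref{thm:pure} and~\ref{thm:universal} do not replace a numerical accountant.
For a fixed randomizer that is neither pure nor Gaussian, we determine $\eps_n(\delta)$ at superpolynomially small $\delta$ only up to constants.
We do not settle the exact finite-$n$ conjecture of Chua et al.~\cite{Chua}, and we do not treat adaptively chosen randomizers.

\appendix

\section{Missing Proofs}

Besides Hoeffding's inequality, we use the following facts about a sum $S$ of independent variables $\xi_i$.
\begin{itemize}
\item[(F1)] If the $\xi_i$ are centered, $|\xi_i|\le\beta$ and $\mathrm{Var}(S)=s^2$, then the Kolmogorov distance from $S$ to $sZ$ is at most $\beta/s$~\cite{vB}. The Wasserstein-$1$ distance is $O(\beta)$~\cite{CGS}.
\item[(F2)] In the same setting, $\Pr[S>sx]/(1-\Phi(x))\to1$ uniformly as $(1+|x|)^3\beta/s\to0$~\cite{CFS}.
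\item[(F3)] (Esseen) Every interval of length one contains $S$ with probability at most $C(\sum_i\E\min\{1,(\xi_i-\xi_i^*)^2\})^{-1/2}$. Here $\xi_i^*$ is an independent copy and $C$ is absolute~\cite[Ch.~III]{Petrov}.
\item[(F4)] (Bernstein) If $\E\xi_i\le0$, $\xi_i\le\beta$ and $\sum_i\E\xi_i^2\le v$, then $\Pr[S>x]\le\exp(-x^2/(2v+\beta x))$ for $x>0$.
\item[(F5)] (L\'evy) If the $\xi_i$ are symmetric, then $\max_i|\xi_i|$ and the largest absolute partial sum each exceed $x$ with probability at most $2\Pr[|S|>x]$.
\end{itemize}

\subsection{The proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:band}}\label{app:main}

\begin{lemma}\label{lem:md}
Fix $p>2$, $K$ and $\alpha>0$, and put $\kappa=n^{1-p/2}$.
Let $\xi_1,\dots,\xi_n$ be independent and centered, with $\E\xi_i^2=1$ and $\E|\xi_i|^p\le K$. Let $S=n^{-1/2}\sum_i\xi_i$.
Then $\E(S-z)_+=(1+o(1))\psi(z)$, uniformly over such variables and over $z\ge-1$ with $\psi(z)\ge\alpha\kappa$.
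If only $\E\xi_i^2\le1$, the upper bound still holds.
\end{lemma}

\begin{proof}
Note that $z=O(\sqrt{\log n})$.
Put $\zeta_i=\xi_i/\sqrt n$, $\beta=(\log n)^{-2}$, $\pi=K\kappa\beta^{-p}$ and $S'=\sum_i\zeta_i\one\{|\zeta_i|\le\beta\}$. Then
\[
\sum_i\E\bigl[|\zeta_i|^k\one\{|\zeta_i|>\beta\}\bigr]\le\pi\qquad(k=0,1,2).
\]
So $S'$ has mean $O(\pi)$ and variance $1+O(\pi)$, and $\E|S-S'|\le\pi$.
In $\E(S'-z)_+=\int_z^\infty\Pr[S'>x]\,dx$, use (F2) for $x\le C\sqrt{\log n}$.
By (F4), the rest of the integral is $o(\kappa)$ if $C$ is large.
Hence $\E(S'-z)_+\sim\psi(z)$.
This proves the claim for $z\le z_0=\sqrt{\frac{p-2}2\log n}$, where $\pi=o(\psi(z))$.
In particular $\mu=\E(S-z_0/2)_+=n^{-\Omega(1)}$.

Now let $z\ge z_0$, and let $S_i,S_i'$ denote the two sums without their $i$th terms.
Jensen's inequality gives $\E(S_i-z/2)_+\le\mu$, and so $\E(S_i'-z)_+\le\mu+\pi$.
We have $S=S'$ unless some $|\zeta_i|>\beta$.
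On that event $S'=S_i'$ and $(S-z)_+\le(S_i-z/2)_++(\zeta_i-z/2)_+$.
By independence,
\[
\bigl|\E(S-z)_+-\E(S'-z)_+\bigr|\le\pi(2\mu+\pi)+K\kappa(z/2)^{1-p}=o(\kappa).
\]
For the last assertion, add independent scaled random signs to raise each variance to $1$, and use Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\E|l_0|\le2$, H\"older's inequality gives $\sigma^2\le2^{(p-2)/(p-1)}(K\sigma^p)^{1/(p-1)}$, so $\sigma=O(1)$.
Put $z=\eps\sqrt n/\sigma=O(\sqrt{\log n})$ and $t=e^\eps-1$.
Since $|(\log\psi)'(z)|=O(1+|z|)$, moving $z$ by $O(\log^2n/\sqrt n)$ changes $\psi(z)$ by a factor $1+o(1)$.

\textbf{Step 1: Upper bound.}
Take $u=\sigma\log n/\sqrt n$ in Lemma~\ref{lem:reduction}.
Apply Lemma~\ref{lem:md} to $m$ variables $\pm l_0/(K^{1/p}\sigma)$, at the point where $\psi$ equals $m^{1-p/2}$.
This point is $O(\sqrt{\log n})$, so monotonicity gives $h_m(u)=O(\sigma\kappa/\sqrt n)$.
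The two error terms in Lemma~\ref{lem:reduction} are therefore $o(\sigma\kappa/\sqrt n)$.
Also $(t-16u^2)\sqrt n/\sigma=z+O(\log^2n/\sqrt n)$.
Lemma~\ref{lem:md}, applied to $l_0^{a,b,x_i}/\sigma$, bounds the main term by $(1+o(1))\sigma\psi(z)/\sqrt n$, uniformly over datasets.

\textbf{Step 2: Lower bound.}
Choose $a\simeq b$ and $x$ with $\mathrm{Var}(l_0^{a,b,x})\ge(1-1/n)\sigma^2$.
The variable $l_\eps^{a,b,x}+t=l_0^{a,b,x}-t\,l_0^{b,x,x}$ is centered.
Its standard deviation is $\sigma(1+O(t+1/n))$ and its $p$th absolute moment is $O(\sigma^p)$.
Now apply Lemma~\ref{lem:md} to~\eqref{eq:hom}.
\end{proof}

\begin{lemma}[One outlier]\label{lem:jump}
Use replacement adjacency. Let $W=\R_a/\R_x$ under $\R_x$, let $y>1$, and put $q=\Pr[W>y]$.
If $n(e^\eps-1)\le(1-nq)(y-1)$, then $\ud_n(\eps)\ge(1-nq)\,\E(W-y)_+$.
\end{lemma}

\begin{proof}
Let $P=\R_a\R_x^{n-1}$ and $Q=\R_x^n$, and let $E$ be the event that some message has $W>y$.
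Then $P(E)-Q(E)=(1-q)^{n-1}\bigl(\E(W-y)_++(y-1)q\bigr)$.
Subtract $(e^\eps-1)Q(E)\le(e^\eps-1)nq\le(1-nq)(y-1)q$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:band}]
By~\eqref{eq:TL}, the number $z=\chiu(e^{\hat\eps_n}-1)\sqrt n$ solves $\varphi(z)/(z^2\chiu\sqrt n)=\alpha/n$.
It differs from $\chiu\hat\eps_n\sqrt n$ by $O(\log n/\sqrt n)$, so Theorem~\ref{thm:main} with $p=3$ gives the first statement.
Replacing $\alpha$ by $(1\pm\eta)\alpha$ changes $z^2\sim\log n$ by $O(\eta)$, which gives the second.

For $2<p<3$, fix $s\in(p,3)$.
Take two inputs such that $W=\R_1/\R_0$ has, under $\R_0$, the Pareto law with index $s$ and mean one.
Since $1/W$ is bounded, every $l_0$ has a finite $p$th moment.
If $\eps=\Theta(\sqrt{\log n/n})$, Lemma~\ref{lem:jump} with $y=3n\eps$ gives $\ud_n(\eps)=\Omega((n\log n)^{(1-s)/2})=\omega(1/n)$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:gauss}}\label{app:gauss}

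Here $\sigma^2=e^{\theta^2}-1$. Put
\[
H(y)=\sup_{a,x}\E(\R_a/\R_x-y)_+=\E(e^{\theta Z-\theta^2/2}-y)_+ ,
\]
where the supremum is attained by antipodal inputs.
As $y\to\infty$, we have $\log(1/H(y))\sim(\log y)^2/(2\theta^2)$, and $H(cy)=o(H(y))$ for each $c>1$.
Let $j=e^{\eps_1(\delta)}$, so that $H(j)=\delta$, and let $y=nt_n=\max\{\sigma\sqrt{2nL},j\}$.
Fix a small $\eta>0$. We pass to subsequences freely.

If $L=O(\log n)$, then $j=n^{o(1)}$ and $t_n=\sigma\sqrt{2L/n}\to0$.
By Theorem~\ref{thm:main} with $p$ large, both profiles at $(1\pm\eta)t_n$ equal $n^{-1/2}e^{-((1\pm\eta)^2+o(1))L}$, and the claim follows.
So assume that $L/\log n\to\infty$.
Then $\delta=e^{-(1+o(1))L}$, $\log j\sim\theta\sqrt{2L}$, and $n,y=e^{o(L)}$.

\textbf{Step 1: Lower bound.}
We show that $\ud_n(\log(1+(1-2\eta)t_n))>\delta$.
Let $W$ be the likelihood ratio of an antipodal pair; it has variance $\sigma^2$.
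If $y=j$, apply Lemma~\ref{lem:jump} at level $(1-\eta)j$.
Chebyshev's inequality gives $nq\to0$, and $H((1-\eta)j)/\delta\to\infty$, as required.

If $y>j$, then $L=O(\log^2n)$.
Fix $z$ so large that $1-\Phi(z)>e^{-(1+\eta)z^2/2}$.
Split $n$ copies of $W-1$ into $k=\lfloor2(1-\eta)L/z^2\rfloor$ nearly equal blocks.
By the central limit theorem, all block sums exceed $z\sigma\sqrt{n/k}$ with probability at least $e^{-(1-\eta^2)L}$.
The total then exceeds $(1-\eta)y$.
So the profile is at least $\eta t_ne^{-(1-\eta^2)L}>\delta$.

\textbf{Step 2: Tails of independent sums.}
We use a truncation in the style of~\cite{Nagaev} to show that
\begin{equation}\label{eq:hgauss}
h_k\bigl((1+2\eta)y/k\bigr)=o(\delta)\qquad\text{for }k\in\{n,\lfloor n/2\rfloor\}.
\end{equation}
The family of variables $l_0$ is closed under negation, so it suffices to treat the upper tail.
Each summand $\xi_i$ is at most a ratio $\R_a/\R_x$.
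Capping the summands at $(1+\eta)y$ therefore costs at most $H((1+\eta)j)=o(\delta)$.
The capped average is at most $(1+\eta)y=e^{o(L)}$, so it remains to bound the probability that the capped sum exceeds $(1+2\eta)y$.

Call $\xi_i$ large if $\xi_i>y'=y/L^2$.
Since $\log y'\sim\log y\ge\log j$, this has probability at most $H(y'-1)\le e^{-(1-o(1))L}$.
Since $2n\sigma^2\le y^2/L$, (F4) shows that a sum of at most $n$ of the variables $\min\{\xi_i,y'\}$ exceeds $cy$ with probability at most $e^{-(c^2-o(1))L}$.
Distinguishing zero, one, and at least two large summands, the probability in question is at most
\[
e^{-((1+2\eta)^2-o(1))L}+ne^{-(1+\eta^2-o(1))L}+n^2e^{-(2-o(1))L}.
\]
This proves~\eqref{eq:hgauss}.

\textbf{Step 3: Upper bound.}
If $t_n\to0$, Lemma~\ref{lem:reduction} and~\eqref{eq:hgauss} give $\eps_n(\delta)\le(1+2\eta)t_n+O(t_n^2)$.

If $t_n$ is bounded away from zero and $L\le\sqrt n$, use~\eqref{eq:crude} with $u=(1+2\eta)t_n$ and $v=\eta$.
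The first term is $o(\delta)$ by~\eqref{eq:hgauss}.
The second is $e^{-\Omega(n)}=o(\delta)$ by (F4), because $1-W_i'\le1$.
Hence $\eps_n(\delta)\le(1+O(\eta))\log(1+t_n)$.

If $L>\sqrt n$, then $t_n=j/n$ and $\log n=o(\log j)$, so $\eps_n(\delta)\le\log j\sim\log(1+t_n)$.
Letting $\eta\downarrow0$ completes the proof. \qed

\subsection{The proof of Theorem~\ref{thm:pure}}\label{app:pure}

Put $K=e^{\eps_0}$. Constants in this subsection depend only on $K$.

\begin{lemma}[Ratios of permanents]\label{lem:per}
For $n\ge2$, let $\Gamma_n$ be the supremum of
\[
\left|\log\frac{\per(\mathbf a,\mathbf c,B)}{\per(\mathbf b,\mathbf c,B)}-\log\frac{\per(\mathbf a,\mathbf d,B)}{\per(\mathbf b,\mathbf d,B)}\right|
\]
over rows $\mathbf a,\mathbf b,\mathbf c,\mathbf d\in[1,K]^n$ and matrices $B\in[1,K]^{(n-2)\times n}$. Then $\Gamma_n=O(1/n)$.
\end{lemma}

\begin{proof}
Trivially $\Gamma_n\le2\log K$. Let $n\ge4$, and let $m_{jl}$ be the permanent of $B$ without columns $j$ and $l$. Put
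\[
v_j=\sum_{l\ne j}c_lm_{jl},\qquad v_j'=\sum_{l\ne j}d_lm_{jl},\qquad\phi_j=\log(v_j/v_j').
\]
The quantity to be bounded is $|f(1)-f(0)|$, where
\[
f(s)=\log\sum_ja_jv_j'e^{s\phi_j}-\log\sum_jb_jv_j'e^{s\phi_j}.
\]
The derivative $f'(s)$ is the difference of the means of $\phi$ under two probability vectors, each at least $K^{-2}$ times the other.
Hence $|f(1)-f(0)|\le(1-K^{-2})\osc\phi$, where $\osc$ is the maximum minus the minimum.
This is a form of Birkhoff's contraction~\cite{Birkhoff}.

Fix $j\ne k$.
For distinct $l,l'\notin\{j,k\}$, the permanents $m_{jl},m_{kl},m_{jl'},m_{kl'}$ share $n-4$ columns.
Their other columns are $\{k,l'\},\{j,l'\},\{k,l\},\{j,l\}$, respectively.
By transposition, the numbers $\log(m_{jl}/m_{kl})$ for $l\notin\{j,k\}$ lie in an interval of length $\Gamma_{n-2}$.
If we drop the terms containing $m_{jk}$ from the sums, then $\log(v_j/v_k)$ and $\log(v_j'/v_k')$ lie in that interval too.
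Each dropped term is at most $K^2$ times each of the other $n-2$ terms of its sum.
Thus $|\phi_j-\phi_k|\le\Gamma_{n-2}+2K^2/(n-2)$, and
\[
\Gamma_n\le(1-K^{-2})\bigl(\Gamma_{n-2}+2K^2/(n-2)\bigr).
\]
Iterating proves the lemma.
\end{proof}

We next record two estimates of Bahadur--Rao type~\cite{BR}.
Call $X$ \emph{admissible} if $|X|\le1$, $\E X=-t<0$ and $\Pr[X>0]>0$.
Then $\Lambda(s)=\log\E e^{sX}$ has a minimizer $\lambda>0$.
Define the \emph{rate} $I=-\Lambda(\lambda)$, and put $v=\Lambda''(\lambda)\le1$.
Under the law tilted by $e^{\lambda X+I}$, denoted by a tilde, $X$ is centered with variance $v$. Moreover,
\begin{equation}\label{eq:Lambda}
t=\int_0^\lambda\Lambda''(s)\,ds,\qquad I=\int_0^\lambda s\Lambda''(s)\,ds\le\lambda t,\qquad|\Lambda'''|\le2\Lambda''.
\end{equation}

\begin{lemma}\label{lem:lower}
If $S$ is a sum of $n$ independent copies of an admissible $X$, then
\[
\Pr[S\ge-70]\ge\frac{c\,e^{-nI}}{1+\min\{1,\lambda\}\sqrt{nv}}
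\]
for an absolute constant $c>0$.
\end{lemma}

\begin{proof}
The left side equals $e^{-nI}\tE[e^{-\lambda S}\one\{S\ge-70\}]$. Put $s=\sqrt{nv}$.

If $s>10$, let $y=\min\{1/\lambda,s\}$.
By (F1), the interval $[-10,y]$ has tilted probability at least $(\varphi(1)(10+y)-2)/s\ge(1+y)/(5s)$.
On this interval $e^{-\lambda S}\ge e^{-1}$, which gives the claim.

If $s\le10$, let $\omega=\one\{-70\le S\le0\}+\frac12\one\{S>0\}$.
From $\tE S^4\le3s^4+s^2$ and H\"older's inequality, $\tE|S|\ge s^2/\sqrt{301}$.
Hence $\tE[\omega S]\le-\frac14\tE|S|+s^2/70\le0$.
It follows that $\tE[\omega e^{-\lambda S}]\ge\tE[\omega(1-\lambda S)]\ge\tE\omega\ge\frac14$, using Chebyshev's inequality in the last step.
\end{proof}

\begin{lemma}\label{lem:tilt}
Let $X_1,\dots,X_n$ be independent and admissible, with a common mean $-t$ and a common rate $I$.
Suppose that $\vartheta=I/t<\vartheta_0=e^{-2}/2$.
Put $J=nI$, $\rho=e^{-J}/(1+\sqrt J)$ and $w_i=\lambda_i/\sum_j\lambda_j$.
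Then $\lambda_i=2\vartheta e^{O(\vartheta)}$, $\lambda_i^2v_i=2Ie^{O(\vartheta)}$, and
\[
n\,\E\Bigl(\sum_iw_iX_i\Bigr)_+=\frac{e^{-J}G(\sqrt{2J})}{2\vartheta}+O(\rho)=O(\rho/\vartheta),\qquad G(s)=\E[(sZ)_+e^{-sZ}].
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:Lambda}, $\vartheta$ is the mean of the probability density $\Lambda_i''/t$ on $[0,\lambda_i]$, whose logarithm is $2$-Lipschitz.
If $\lambda_i\ge1$, this mean is at least the conditional mean on $[0,1]$, which is at least $\vartheta_0$.
So $\lambda_i<1$, and the density lies between $\lambda_i^{-1}e^{-2\lambda_i}$ and $\lambda_i^{-1}e^{2\lambda_i}$.
This gives the first two claims.

Let $T=\sum_i\lambda_iX_i$, so that $\E T_+=e^{-J}\tE[T_+e^{-T}]$.
Under the tilt, $T$ has centered summands of size $O(\vartheta)$ and variance $s^2=2Je^{O(\vartheta)}$.
The function $x_+e^{-x}$ is Lipschitz and of bounded variation.
The two bounds in (F1) therefore give $\tE[T_+e^{-T}]=G(s)+O(\vartheta/(1+s))$.

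The function $G(s)/s=\int_0^\infty xe^{-sx}\varphi(x)\,dx$ decreases, and $sG(s)=\int_0^\infty xe^{-x}\varphi(x/s)\,dx$ increases. Both are at most $\varphi(0)$.
Hence $G(s)=G(\sqrt{2J})e^{O(\vartheta)}$ and $G(s)\le1/(1+s)$.
Multiplying by $n/\sum_i\lambda_i=(1+O(\vartheta))/(2\vartheta)$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pure}]
We may assume that $n\ge2$. Fix a neighboring pair $P,Q$ and $\eps>0$.
If $\R_a\le e^\eps\R_b$, the pair contributes nothing at level $\eps$ or above.
Otherwise $\eps\le\eps_0$, and the variables $X_i=K^{-2}l_\eps^{a,b,x_i}(Y_i)$ are admissible with a common mean $-t$.
Let $S^{(i)}$ be a sum of $n$ independent copies of $X_i$. Put
\[
F=(P/Q-e^\eps-K\Gamma_n)_+,\qquad D=nK^{-2}\,\E_QF .
\]
We will find a constant $M$ such that
\begin{equation}\label{eq:goal}
D\le\max_i\E(S^{(i)}+M)_+ .
\end{equation}
This suffices. Indeed, $\|P-e^{\eps+K\Gamma_n}Q\|_+\le\E_QF$, and $l_{\eps-\eta}\ge l_\eps+\eta/K$ for $0\le\eta\le\eps$.
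So~\eqref{eq:hom} and~\eqref{eq:goal} give $\delta_n(\eps+K\Gamma_n)\le\ud_n(\eps-K^3M/n)$ whenever $\eps\ge K^3M/n$.
To prove~\eqref{eq:goal} we use, for $M\ge70$,
\begin{equation}\label{eq:gain}
\E(S^{(i)}+M)_+\ge\E(S^{(i)})_++(M-70)\Pr[S^{(i)}\ge-70].
\end{equation}

\textbf{Step 1: A weighted exchange.}
Let $P_i=\R_aQ_{-i}$ and $Q_i=\R_bQ_{-i}$.
Up to a common factor, their densities are permanents with one row per user and one column per message.
After scaling the columns, all entries lie in $[1,K]$.
Since $Q_{-1}$ and $Q_{-i}$ differ in at most one factor, Lemma~\ref{lem:per} gives
\[
P_i/Q_i\ge e^{-\Gamma_n}P/Q\ge P/Q-K\Gamma_n .
\]
Thus $P_i-e^\eps Q_i\ge FQ_i$ on $\{F>0\}$.
For any probability vector $w$, put $V=\sum_iw_iQ_i/Q\ge1/K$.
By~\eqref{eq:cond} and Jensen's inequality,
\begin{equation}\label{eq:weighted}
D/K\le nK^{-2}\,\E_Q[FV]\le n\,\E\Bigl(\sum_iw_iX_i\Bigr)_+ .
\end{equation}
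Let $I=\min_iI_i$ be the smallest rate, attained at $i_*$, and put $\vartheta=I/t$.

\textbf{Step 2: The case $\vartheta\ge\vartheta_0$.}
By~\eqref{eq:Lambda}, every $\lambda_i\ge\vartheta_0$. Take $w_i\propto\lambda_i$ and $T=\sum_i\lambda_iX_i$.
Summing (F3) over unit intervals gives $\tE[T_+e^{-T}]\le C(1+\sum_iv_i)^{-1/2}$.
By~\eqref{eq:weighted}, the AM--GM inequality and Lemma~\ref{lem:lower},
\[
D\le\frac{Ce^{-\sum_iI_i}}{\sqrt{1+\sum_iv_i}}\le C\prod_i\Bigl(\frac{e^{-nI_i}}{\sqrt{1+nv_i}}\Bigr)^{1/n}\le C'\max_i\Pr[S^{(i)}\ge-70].
\]
Now~\eqref{eq:gain} gives~\eqref{eq:goal}.

\textbf{Step 3: The case $\vartheta<\vartheta_0$.}
We first equalize the rates.
With probability $s$, replace $X_i$ by a $\pm1$-valued variable with conditional mean $X_i$.
The rate is continuous in $s$.
At $s=1$ it is at most $I$, because the resulting two-point law dominates $X_{i_*}$ in convex order.
We thus obtain independent admissible $X_i'$ of rate exactly $I$, with $\E[X_i'\mid X_i]=X_i$.

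Take the weights $w_i=O(1/n)$ that Lemma~\ref{lem:tilt} assigns to $(X_i')$.
Apply that lemma both to $(X_i')$ and to $n$ copies of $X_{i_*}$. The main terms agree, so~\eqref{eq:weighted} and Jensen's inequality give
\begin{equation}\label{eq:almost}
nK^{-2}\,\E_Q[FV]\le\E(S^{(i_*)})_++O(\rho),\qquad D=O(\rho/\vartheta).
\end{equation}

It remains to remove $V$.
Lemma~\ref{lem:exchange} gives $F\le|P/Q-1|\le|U|+|U'|P/Q$.
Since $\E_QU^2$ and $\E_PU'^2$ are at most $K^2/n$, we get $\E_QF^2=O(1/n)$.
By~\eqref{eq:cond}, $V$ is a conditional expectation of $\sum_iw_i(\R_b/\R_{x_i})(Y_i)$, which has mean one.
Jensen's and Hoeffding's inequalities give $\E_Q(1-V-u)_+^2\le e^{-cnu^2}/(cn)$ for $u\ge0$.
Choose $u=2\sqrt{I/c}$. Then $u=O(\vartheta)$, because $I=O(\lambda_{i_*}^2v_{i_*})$ and $v_{i_*}\le1$.
By the Cauchy--Schwarz inequality,
\[
nK^{-2}\,\E_Q[F(1-V)]\le uD+n\,\E_Q[F(1-V-u)_+]\le uD+O(e^{-2J})=O(\rho).
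\]
Adding~\eqref{eq:almost} gives $D\le\E(S^{(i_*)})_++O(\rho)$.
Lemma~\ref{lem:lower} gives $\Pr[S^{(i_*)}\ge-70]=\Omega(\rho)$, so~\eqref{eq:gain} again implies~\eqref{eq:goal}.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:universal}}\label{app:universal}

The following lemma uses the restarting argument of Hoffmann-J{\o}rgensen~\cite{HJ}.

\begin{lemma}\label{lem:walk}
Let $\xi_1,\dots,\xi_n$ be independent with $|\xi_i|\le\tau$, and let $0<r\le\frac14$.
Suppose that, for each $i$, the $n$-step random walk with steps distributed as $\xi_i$ leaves $[-y,y]$ with probability at most $r$.
Then, for every integer $k\ge1$,
\[
\E\Bigl(\Bigl|\sum_i\xi_i\Bigr|-k(y+\tau)\Bigr)_+\le2^{k+1}(y+\tau)r^{k-1}.
\]
\end{lemma}

\begin{proof}
Let $S^{(i)}$ be the endpoint of the $i$th walk.
Restarting at successive exit times gives $\Pr[|S^{(i)}|>j(y+\tau)]\le r^j$.
Define $\lambda$ by $e^{\lambda(y+\tau)}=1/(2r)$.
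Then $\E e^{\lambda|S^{(i)}|}\le\sum_{j\ge0}(2r)^{-j-1}r^j=1/r$, and so
\[
\E e^{\pm\lambda\sum_i\xi_i}=\prod_i\bigl(\E e^{\pm\lambda S^{(i)}}\bigr)^{1/n}\le1/r .
\]
Conclude with $x_+\le e^{\lambda x}/(e\lambda)$ and $1/\lambda\le(y+\tau)/\log2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
A neighboring pair involves finitely many inputs, so we may take $\mathcal X$ finite.
Both profiles are then continuous in $(\R_x)$ in total variation.
By mixing each $\R_x$ with a vanishing multiple of their average, we may assume mutual absolute continuity.

Fix $\delta>\ud_n(\eps)$.
Let $W$ be any ratio $\R_z/\R_x$ under $\R_x$, and let $\overline W$ be the average of $n$ independent copies.
The triples $(z,x,x)$ and $(x,z,x)$ in~\eqref{eq:hom} give
\begin{equation}\label{eq:two}
\E(\overline W-e^\eps)_+\le\delta,\qquad\E(1-e^\eps\overline W)_+\le\delta .
\end{equation}

\textbf{Step 1: Small $\eps$.}
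Let $\eps\le1/40$ and $t=e^\eps-1$. By~\eqref{eq:two}, $\E(|\overline W-1|-t)_+\le2\delta$.
Let $\xi_i=(W_i-W_i^*)/n$, where $W_i^*$ is an independent copy, and let $S^{(i)}$ be a sum of $n$ copies of $\xi_i$.
Then $\E(|S^{(i)}|-2t)_+\le4\delta$.
For $\tau=4t+128\delta$, it follows that $\Pr[|S^{(i)}|>\tau]\le8\delta/\tau\le1/16$.

By (F5) and $1-(1-q)^n\ge nq/(1+nq)$, we have $n\Pr[|\xi_i|>x]\le4\Pr[|S^{(i)}|>x]$ for $x\ge\tau$.
Integrating shows that clipping all $\xi_i$ to $[-\tau,\tau]$ changes $\sum_i\xi_i$ by at most $16\delta$ in $L^1$.
By (F5) again, each clipped walk leaves $[-\tau,\tau]$ with probability at most $r=32\delta/\tau\le1/4$.
Jensen's inequality and Lemma~\ref{lem:walk} with $k=2$ give
\[
\E(|A|-16t)_+\le\E\Bigl(\Bigl|\sum_i\xi_i\Bigr|-16t\Bigr)_+\le16\delta+(4\tau-16t)+16\tau r=1040\,\delta .
\]
The same holds for $A'$.
Taking $u=v=16t\le\frac12$ in~\eqref{eq:crude} yields $\delta_n(36\eps)\le4160\,\delta$.

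\textbf{Step 2: Large $\eps$.}
We show that $\delta_n(3\eps+8)\le27\delta$, which covers $\eps\ge1/40$.
Put $K=e^\eps$. We may assume that $\delta\le1/25$.
The function $(x-nK)_+$ is superadditive on $[0,\infty)$, so~\eqref{eq:two} gives
\begin{equation}\label{eq:single}
\E(W-nK)_+\le\delta .
\end{equation}
Thus $\delta_n(\log(nK))\le\delta_1(\log(nK))\le\delta$, which settles the case $n<32K$.

For $n\ge32K$, define
\[
\R_a^{(i)}=\min\{\R_a,nK\R_{x_i}\},\qquad N=\frac1n\sum_{i\ge2}\R_a^{(i)}Q_{-i}.
\]
We compare $N$ first with $Q$ and then with $P$.
By~\eqref{eq:cond}, $N/Q$ is a conditional expectation of $\sum_{i\ge2}\min\{W_i/n,K\}$.
Since $\Pr[\overline W>2K]\le\delta/K$, Lemma~\ref{lem:walk} with $\tau=K$, $y=2K$ and $k=4$ gives
\begin{equation}\label{eq:NQ}
\|N-12KQ\|_+\le96\,\delta^3/K^2 .
\end{equation}

Now use the dataset of $P$, so that $Y_1\sim\R_a$.
Then $N/P$ is a conditional expectation of
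\[
T=\frac1n\sum_{i\ge2}\omega_iW_i',\qquad\omega_i=(\R_a^{(i)}/\R_a)(Y_1)\in[0,1].
\]
By~\eqref{eq:single}, the variable $B=\frac1{n-1}\sum_{i\ge2}(1-\omega_i)$ has mean at most $\delta$.

Let $k=\lfloor n/(8K)\rfloor$. By~\eqref{eq:two}, $\Pr[\overline W\le1/(2K)]\le2\delta$.
By Markov's inequality, the last $k$ terms of $\overline W$ total at most $1/(4K)$ with probability at least $\frac12$.
Hence the first $n-k$ terms total at most $1/(4K)$ with probability at most $4\delta$.
With $\lambda=4K\log(1/\delta)$ and $e^{-L}=5\delta$, this gives
\[
\bigl(\E e^{-\lambda W_i'/n}\bigr)^{n-k}\le e^{-L}.
\]
Put $s=1/(128K^2)$. Since $\lambda\le8KL$ and $k-1\ge n/(16K)$, we have $\lambda s\le L(k-1)/(n-k)$.
For fixed $\omega\in[0,1]$, Jensen's inequality gives $\E e^{-\lambda\omega W_i'/n}\le(\E e^{-\lambda W_i'/n})^\omega$. Therefore
\[
\Pr[T<s\mid Y_1]\le\exp\Bigl(\lambda s-L(1-B)\frac{n-1}{n-k}\Bigr)\le e^{-L(1-2B)}.
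\]
By convexity, $\min\{1,e^{-L(1-2B)}\}\le e^{-L}+2B$.
So $\Pr[T<s]\le7\delta$, and $\|sP-N\|_+\le7s\delta$.
Combining this with~\eqref{eq:NQ} gives
\[
\|P-1536K^3Q\|_+\le7\delta+12288\,\delta^3\le27\delta .
\]
Since $1536<e^8$, letting $\delta\downarrow\ud_n(\eps)$ completes the proof.
\end{proof}

\subsection{The proof of Proposition~\ref{prop:counter}}\label{app:counter}

Take outputs $\{0,1,2\}$ and inputs $\{a,b,x,x'\}$.
For parameters $L,H>0$ and $\mu=e^{-2L}$, set $\R_z(k)=c_z(k)/n$ for $k=1,2$, where
\[
c_a=((2+10H)\mu,\,2L),\quad c_b=(2\mu,\,2L+H),\quad c_x=(1.001\mu,\,L/2),\quad c_{x'}=(0.999\mu,\,3L/2).
\]
For large $n$ this is $\eps_0$-local DP, with $\eps_0$ depending only on $L$ and $H$.
We let $n\to\infty$, then $H\to\infty$, and then $L\to\infty$.

\textbf{Step 1: The Poisson limit.}
Suppose that the average of $c_{x_i}$ over the background tends to $(\lambda_1,\lambda_2)$.
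The background counts of the symbols $1$ and $2$ then converge in total variation to independent Poisson variables $N_1,N_2$ with these means.
Adding one symbol $k$ multiplies their probability mass function by $N_k/\lambda_k$.
Hence, for target inputs $(z,z')$ and $\eps=H\tau/n$,
\[
\frac nH\|P-e^\eps Q\|_+\longrightarrow\E(T-\tau)_+,\qquad T=\sum_{k=1}^2\frac{c_z(k)-c_{z'}(k)}{H}\Bigl(\frac{N_k}{\lambda_k}-1\Bigr).
\]
As $H\to\infty$, $T$ converges in law and in first absolute moment to
\[
u\mu(N_1/\lambda_1-1)+v(N_2/\lambda_2-1),\qquad(u,v)\in\{\pm(10,-1),\pm(10,0),\pm(0,1),(0,0)\}.
\]
Here the first term is absent for the background $a$, and the second for the background $b$, because the corresponding mean tends to infinity.
We keep the name $T$ for this limit and set $\tau=1+10/1.001$.

\textbf{Step 2: A mixed background.}
Split the background evenly between $x$ and $x'$, so that $(\lambda_1,\lambda_2)=(\mu,L)$, and take the targets $(a,b)$.
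The event $\{N_1=1,N_2=0\}$ has probability $(1+o(1))e^{-3L}$, and on it $T=11-10\mu$.
Since $1.0005\,\tau<10.996$, we get $\E(T-1.0005\,\tau)_+=\Omega(e^{-3L})$.

\textbf{Step 3: Homogeneous backgrounds.}
We use the Poisson tail bound $e^{-\lambda(s\log s-s+1)}$ for a deviation beyond $s\lambda$.
If $u\le0$, then either $T\le\tau$ always, or $\E(T-\tau)_+\le\E(N_2/\lambda_2-10)_+=O(e^{-4L})$, since $\lambda_2\ge L/2$.

If $u=10$, then $v\in\{0,-1\}$, so the second term of $T$ is at most $1$.
The background $a$ therefore contributes nothing.
For the other backgrounds, the event $N_1\ge2$ contributes $O(\mu^2)=O(e^{-4L})$.
On $N_1\le1$ we have $T\le\tau$, unless the background is $x'$, $N_1=1$ and $N_2\le0.03\lambda_2$.
There $T$ is bounded, and since $\lambda_2=3L/2$, the probability is $O(\mu e^{-1.2L})$.

Every homogeneous triple thus gives $O(e^{-3.2L})$.
Choose $L$ large, then $H$ large, and put $\tau_0=H\tau$. \qed

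\section{The Computation of Gaussian Shuffle Indices}\label{app:index}

We prove Proposition~\ref{prop:index}. Scale so that $\sigma_0=1$ and $r=\theta/2$. With $u=a-x$ and $v=b-x$,
\[
\mathrm{Var}(l_0^{a,b,x})=e^{\|u\|^2}-2e^{\langle u,v\rangle}+e^{\|v\|^2}=\sum_{k\ge1}\frac{\|u^{\otimes k}-v^{\otimes k}\|^2}{k!}.
\]

\textbf{Replacement.}
The variance equals $\int(\R_a(y)-\R_b(y))^2/\R_x(y)\,dy$, which is convex in $x$. So we may take $\|x\|=r$.
Put $w=-2x$. The condition $\|a\|\le r$ reads $\|u\|^2\le\langle u,w\rangle$.
Raising it to the $k$th power gives $\|u^{\otimes k}\|^2\le\langle u^{\otimes k},w^{\otimes k}\rangle$.
Thus $u^{\otimes k}$ lies in the ball having the segment $[0,w^{\otimes k}]$ as a diameter, and so does $v^{\otimes k}$.
Hence $\|u^{\otimes k}-v^{\otimes k}\|\le\theta^k$, and the variance is at most $e^{\theta^2}-1$.
Equality holds for $b=x=-a$ on the boundary.

\textbf{Zero-out.}
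Here we may take $b=0$, so that $u=v+a$ with $\|v\|,\|a\|\le r$.
Expanding the tensor power gives $\|u^{\otimes k}-v^{\otimes k}\|\le(2^k-1)r^k$, with equality for $x=-a$ on the boundary.
The series then sums to $e^{4r^2}-2e^{2r^2}+e^{r^2}$.

Finally, $\E(\R_a/\R_x)^p\le e^{p(p-1)\theta^2/2}$ for all $a,x$, which gives Assumption~\ref{ass} with $K$ independent of $d$. \qed

\end{document}
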